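\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\distr}{\mathcal{D}}
\newcommand{\dest}{\mathit{Dest}}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Inc}{\mathit{Inc}}
\newcommand{\Dec}{\mathit{Dec}}
\newcommand{\pre}{\mathrm{Pre}}
\newcommand{\almost}{\mathit{Almost}}
\newcommand{\limit}{\mathit{Limit}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\IP}{\mathit{IP}}
\newcommand{\FM}{\mathit{FM}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\IM}{\mathit{IM}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
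\newcommand{\pos}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{\bf Hidden Memory and Polynomial Time\\ in Concurrent Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider concurrent stochastic parity games in which player~1 has bounded
resources. Chatterjee showed that memoryless strategies are as powerful as
finite-memory strategies for almost-sure and limit-sure winning, and that the
winning sets can be decided in NP $\cap$ coNP. We strengthen both statements.
First, for every strategy with finite memory, even memory that is updated at
random and hidden from the opponent, one memoryless strategy guarantees at least
the same winning probability from every state. Second, almost-sure and
limit-sure winning, with bounded or unbounded memory, are log-space equivalent to
solving turn-based deterministic parity games. By the recent algorithms for those
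games, all these problems are in P. Third, given a precision bound $B$ and an
error $\ve$ in binary, we compute in polynomial time a memoryless strategy that
is, up to $\ve$, as good as every strategy of precision $B$.
\end{abstract}

\section{Introduction}

This paper asks what a controller with limited resources can achieve in a
concurrent parity game, and how quickly such a controller can be found.
Chatterjee~\cite{Cha11} studied the qualitative version of the question. We extend
his main theorem to a larger class of controllers and to all winning
probabilities, and we lower its complexity bound to polynomial time. We first
recall the setting.

\smallskip\noindent{\em Concurrent parity games.}
Two players repeatedly choose moves at the same time, and the pair of moves
determines a distribution over the next state. Every state has a priority.
Player~1 wins if the largest priority seen infinitely often is even. A state is
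\emph{almost-sure} winning if he can guarantee probability~1, and
\emph{limit-sure} winning if he can guarantee every probability below~1. Either
may require infinite memory and infinitely many different
probabilities~\cite{dAH00}. For a game $G$ with $2d$ priorities, the known bounds
for the limit-sure set are time $O(|G|^{2d+2})$ and NP $\cap$ coNP~\cite{CdAH11}.

\smallskip\noindent{\em Bounded rationality.}
In~\cite{Cha11} the strategies of player~1 are classified by precision and by
memory. The main theorems there say that finite memory is no better than no
memory for almost-sure and limit-sure winning. They describe the two winning sets
by $\mu$-calculus formulas, which give algorithms exponential in $d$ and
membership in NP $\cap$ coNP. The quantitative theory is left open.

\smallskip\noindent{\em Hidden memory.}
The memory in~\cite{Cha11} is a deterministic function of the visited states, so
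player~2 always knows its content. But a controller that can toss coins can also
store the outcomes. Such \emph{hidden-memory} strategies are strictly more
expressive~\cite{MR22}. In concurrent safety games they win with positive
probability using two memory states, where deterministic updates need infinitely
many~\cite{CDH10}. Player~2 now faces a partially observable process, and the
usual argument on the product of the game with the memory no longer applies.

\smallskip\noindent{\em Our results.}
\begin{enumerate}
\item For every hidden-memory strategy there is a memoryless strategy that
guarantees at least as much from every state (Theorem~\ref{thm-hidden}). There is
no loss of $\ve$ and no optimality assumption. The same holds for every strategy
whose continuations form a totally bounded set, and so for finite-dimensional
quantum memory.

\item The almost-sure and limit-sure problems, for memoryless, finite-memory,
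hidden-memory and unrestricted strategies, reduce in logarithmic space to
turn-based deterministic parity games with $O(d|G|)$ edges and $O(d)$ priorities
(Theorem~\ref{thm-qual}). Hence they are in P.

\item Given $B$ and $\ve$ in binary, we compute in polynomial time a memoryless
strategy whose guarantee is at most $\ve$ below that of any $B$-finite-precision
strategy (Theorem~\ref{thm-quant}).
\end{enumerate}
The polynomial time bounds use, as black boxes, algorithms for parity games and
for contractions from recent preprints (Theorem~\ref{thm-alg}). The first result
and the reduction are independent of these preprints. Without them the reduction
still gives quasi-polynomial time and UP $\cap$ coUP.

\smallskip\noindent{\em Comparison with earlier work.}
For deterministic memory updates, the first result follows from the reduction to
turn-based games in~\cite{Cha11}. Bordais, Bouyer and Le~Roux~\cite{BBL23} prove
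related transfer theorems for strategies that use finitely many distributions.
As seen by the opponent, a hidden-memory strategy may use infinitely many
distributions, with probabilities tending to~0. Kiefer, Mayr, Shirmohammadi and
Totzke~\cite{KMST25} show that hidden finite memory is worthless in one particular
B\"uchi game, the Bad Match. We know of no earlier result for all games.

The second result extends the reduction of~\cite{CJH03} from turn-based stochastic
games to concurrent games. Polynomial algorithms were known for concurrent
reachability games~\cite{dAHK07}, and for the value~1 problem of concurrent
mean-payoff games under finite-memory strategies~\cite{CI15}.

For the third result some dependence on $B$ is necessary, since near-optimal
strategies may need probabilities with exponentially many bits~\cite{HKM09}.
Without a precision bound, the best upper bound we know for approximating values
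is TFNP, even for reachability~\cite{AC26}. We do not improve that bound.

\smallskip\noindent{\em Techniques.}
For hidden memory we regard the continuations of a strategy as points of a compact
set, and build a counter-strategy along an approximate orbit with summable errors.
This is the strong chain recurrence of Easton~\cite{Eas78}. The restriction to
value-preserving moves is as in~\cite{CJH04,BBL23}.

For the reduction we describe the winning sets by rankings, in the manner of
progress measures~\cite{EJ91,Jur00}, and test a ranking at a state by a small game
on the moves. Fixpoints over moves and geometrically decreasing probabilities come
from~\cite{dAHK07,dAH00}. Our condition for memoryless strategies is a
combinatorial form of the predecessor operators of~\cite{Cha11}. Our condition for
unrestricted strategies is derived from discounted games, using the correspondence
between tropical inequalities and games on rows and columns~\cite{AGG12}. The
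proofs do not rely on the qualitative formulas of~\cite{dAH00,CdAH11,Cha11}.

\section{Definitions}

\subsection{Game structures}

Let $\distr(A)$ be the set of probability distributions on a finite set $A$. A
\emph{concurrent game structure} $G=\pos{S,\Gamma_1,\Gamma_2,\delta}$ has a finite
set $S$ of states, finite nonempty sets $\Gamma_1(s)$ and $\Gamma_2(s)$ of moves at
each state, and a distribution $\delta(s,a,b)\in\distr(S)$, with support
$\dest(s,a,b)$, for all $a\in\Gamma_1(s)$ and $b\in\Gamma_2(s)$. For a
\emph{mixed move} $x\in\distr(\Gamma_1(s))$ and $f:S\to\mathbb{R}$ we put
\[
\delta(s,x,b)=\sum_a x(a)\,\delta(s,a,b),\qquad
P_s^{x,b}f=\sum_t\delta(s,x,b)(t)\,f(t),
\]
and $\dest(s,x,b)$ is the support of $\delta(s,x,b)$. We write $n=|S|$, $m$ for the
largest number of moves of a player at a state, and $\delta_{\min}$ for the least
positive transition probability. The \emph{size} of $G$ is
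$|G|=n+\sum_{s,a,b}|\dest(s,a,b)|$.

A game is \emph{turn-based} if no state gives both players a choice. It is an
\emph{MDP} if one player never has a choice. An \emph{end component} of an MDP is a
nonempty set $C$ of states, with a nonempty set of moves at each of them, such that
these moves stay in $C$ and make $C$ strongly connected. The controlling player can
stay in $C$ and visit all its states infinitely often with probability~1.

\subsection{Strategies}

A \emph{strategy} maps each sequence in $S^+$ to a distribution on the moves of the
player at its last state. We use the classes of~\cite{Cha11}. A strategy is pure
($P$) if its distributions are point masses, and uniform ($U$) if they are uniform
on their supports. It is \emph{$B$-finite-precision} if all its probabilities are
fractions with denominator at most $B$, and $\FP$ is the union of these classes. A
strategy is memoryless ($M$) if it depends only on the last state. It is
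finite-memory ($\FM$) if it depends only on the last state and on the state of a
deterministic finite automaton that reads the sequence. The symbols $\IP$ and $\IM$
mean that precision and memory, respectively, are unrestricted. A mixed move or a
strategy has \emph{patience} at most $B$ if all its positive probabilities are at
least $1/B$.

A \emph{hidden-memory} ($\HM$) strategy of player~1 has a finite set of modes. The
first mode is drawn from a distribution that depends on the initial state. In each
round the move is drawn from a distribution that depends on the state and the mode.
The next mode is drawn from a distribution that depends on the state, the mode, both
moves and the next state. Finite-memory strategies are a special case.

Player~2 sees only the states. Showing her the moves as well could only hurt a
hidden-memory strategy, and would not affect a memoryless one. So
Theorem~\ref{thm-hidden} holds in that model too.

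\subsection{Objectives and winning modes}

Fix a priority function $p:S\to[1..2d]$, with $d\le n$ without loss of generality.
The objective $\Phi$ is the set of plays $s_0s_1\ldots$ whose largest recurring
priority is even. A nonempty set of states is \emph{even} or \emph{odd} according to
its largest priority. The \emph{guarantee} of a strategy $\pi$ of player~1, and the
\emph{value}, are
\[
g^\pi(s)=\inf_\tau\Prb_s^{\pi,\tau}(\Phi),\qquad \val(s)=\sup_\pi g^\pi(s).
\]
Every strategy $\tau$ of player~2 is a mixture of pure ones, so the infimum may be
taken over pure strategies. For a precision class $C_1$ and a memory class $C_2$,
the set $\almost(C_1,C_2)$ consists of the states where some strategy in both classes
has guarantee~1. The set $\limit(C_1,C_2)$ consists of the states where the supremum
of these guarantees is~1.

\subsection{Stopping games and known results}

Let $o(s)=1$ if $p(s)$ is odd, and $o(s)=0$ otherwise. For
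$\lambda\in(0,1)^{2d}$, the \emph{stopping game} ends at each visit to a state $s$
with probability $\lambda_{p(s)}/(1+\lambda_{p(s)})$, and player~1 then loses exactly
if $o(s)=1$. His losing probability $\ell_\lambda$ under optimal play is the fixpoint
of the monotone contraction
\begin{equation}\label{eq-stop}
\Psi_\lambda(\ell)(s)=
\frac{\lambda_{p(s)}\,o(s)+\min_x\max_b P_s^{x,b}\ell}{1+\lambda_{p(s)}}.
\end{equation}

\begin{theorem}\label{thm-known}
The following facts are known.
\begin{enumerate}
\item {\rm\cite{EJ91,CJH04}} Turn-based stochastic parity games are determined, and
each player has a pure memoryless strategy that is optimal from every state. In
particular, player~2 has a pure memoryless best reply to a memoryless strategy in a
concurrent game.
\item {\rm\cite{Cha11}} For $C_1\in\{U,\FP,\IP\}$ and $C_2\in\{M,\FM,\IM\}$, each of
$\almost(C_1,C_2)$ and $\limit(C_1,C_2)$ equals one of
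\[
\almost(\IP,M),\quad \limit(\IP,M),\quad \almost(\IP,\IM),\quad \limit(\IP,\IM),
\]
chosen independently of the game. For $C_1=P$, both are given by the almost-sure set
of the turn-based game in which player~1 moves first in each round.
\item {\rm\cite{dAM04,dAHM03}; see also \cite{ACSS24}.} We have
$1-\val=\lim_{\lambda_{2d}\to0}\cdots\lim_{\lambda_1\to0}\ell_\lambda$, where the limit
in $\lambda_1$ is taken first.
\end{enumerate}
\end{theorem}

The next two algorithms are based on OpenAI's price search~\cite{OAI26}; see
also~\cite{HM26}. Our statements follow the account in~\cite{Com26}.

\begin{theorem}\label{thm-alg}
There are deterministic algorithms for the following tasks.
\begin{enumerate}
\item {\rm\cite[Theorem~1]{Com26}} Compute the winning regions and pure memoryless
winning strategies of a turn-based deterministic parity game in polynomial time.
\item {\rm\cite{Fea26}; see \cite[Sections 1, 3.4 and 4]{Com26}.} Given a map
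$[0,1]^n\to[0,1]^n$ that contracts the maximum norm by a factor $1-\kappa$, compute a
rational point within distance $e$ of its fixpoint. The numbers of bit operations and
of evaluations of the map are polynomial in $n$, $\log(1/\kappa)$ and $\log(1/e)$.
\end{enumerate}
\end{theorem}

\section{Hidden-memory Strategies}

In this section we show that hidden memory does not improve any guarantee. The
counter-strategies of~\cite{Cha11} have finite memory. We start with an example where
no such counter-strategy exists.

\begin{example}
At a state $s_0$ of priority~1, player~1 has moves $a,a'$ and player~2 has moves
$b,b'$. The pairs $(a',b')$, $(a',b)$, $(a,b)$, $(a,b')$ lead to $t_1,t_2,t_3,t_4$,
respectively. State $t_i$ has priority $i$ and returns to $s_0$. Every memoryless
strategy has guarantee~0: player~2 always plays $b$ if $a$ has positive probability,
and always plays $b'$ otherwise.

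Now take two modes. In mode \emph{on} play uniformly, and in mode \emph{off} play
$a'$. After $b'$ the mode becomes \emph{on}. After $b$ it becomes \emph{off} with
probability $1/2$ and is otherwise unchanged. Against a finite-memory opponent we get
a finite Markov chain. In a recurrent class where $b'$ is never played, the mode is
\emph{off} and the largest priority is~2. In any other recurrent class, a sequence of
states between two uses of $b'$ can also occur with the mode staying \emph{on}, so the
class contains $t_4$. Thus the strategy wins almost surely against every
finite-memory opponent. By Theorem~\ref{thm-hidden} its guarantee is nevertheless~0.
\qed
\end{example}

\noindent{\bf Behaviours.}
A \emph{trace} of length $i$ is a word $h=s_0b_0s_1\ldots b_{i-1}s_i$ with
$b_r\in\Gamma_2(s_r)$. A \emph{behaviour} is a function $\mu$ from traces to $[0,1]$
such that $\sum_{s\in S}\mu(s)=1$ and, for each trace $h$ with last state $s$, some
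$x\in\distr(\Gamma_1(s))$ satisfies
\[
\mu(hbt)=\mu(h)\,\delta(s,x,b)(t)\qquad\text{for all }b\text{ and }t.
\]
We call $x$ a \emph{mixed move of $\mu$ at $h$}. For $R\subseteq S$ we write
$\mu(R)=\sum_{s\in R}\mu(s)$.

A strategy of player~1, ordinary or hidden-memory, and an initial state define a
behaviour. Here $\mu(h)$ is the probability of the states of $h$ when player~2 plays
the moves of $h$, and $x$ is the conditional distribution of the next move of
player~1.

A trace is \emph{consistent} with a pure strategy $\tau$ of player~2 if
$b_r=\tau(s_0\ldots s_r)$ for all $r$. The values of $\mu$ on the consistent traces
define a probability measure $\Prb^{\mu,\tau}$ on plays. For a real function $\varphi$
on traces let
\[
\|\varphi\|=\sup_{\tau,\,i}\ \sum\{\,|\varphi(h)| : h\text{ has length $i$ and is
consistent with }\tau\,\}.
\]
The functions of finite norm form a Banach space, and the behaviours are a closed
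convex subset of it. For every event $E$,
\begin{equation}\label{eq-tv}
|\Prb^{\mu,\tau}(E)-\Prb^{\nu,\tau}(E)|\le\|\mu-\nu\| .
\end{equation}
This is immediate if $E$ depends on finitely many rounds, and extends to all events
by the monotone class theorem.

If $h=h's$ and $\mu(h)>0$, the \emph{residual} $\mu^h$ is the behaviour with
$\mu^h(w)=\mu(h'w)/\mu(h)$ for traces $w$ starting in $s$, and $\mu^h(w)=0$ for the
others. A strategy is \emph{compact} if the residuals of its behaviours, from all
initial states, form a totally bounded set.

\begin{lemma}\label{lem-hull}
Every hidden-memory strategy is compact. The closed convex hull $\cB$ of the residuals
of a compact strategy is compact, and it contains all residuals of its elements.
\end{lemma}
\begin{proof}
Condition on the current mode. A residual of a hidden-memory strategy is then a convex
combination of the finitely many behaviours that start in a given state and mode. This
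proves the first claim.

In a Banach space the closed convex hull of a totally bounded set is compact. A
residual of a residual is a residual, and a residual of a convex combination is a
convex combination of residuals. Finally, $\mu\mapsto\mu^h$ is continuous where
$\mu(h)>0$, because its numerator and denominator are linear maps of norm at most~1.
\end{proof}

More generally, a strategy is compact whenever its residuals span a
finite-dimensional space. This covers finite-dimensional quantum memory, where a
residual depends linearly on a density matrix.

\smallskip\noindent{\bf Best behaviours and tight moves.}
Fix a compact strategy and its set $\cB$. The function
$g(\mu)=\inf_\tau\Prb^{\mu,\tau}(\Phi)$ is concave, and it is continuous
by~(\ref{eq-tv}). Let $h_i$ be the trace of the first $i$ rounds. Player~2 can follow
$\tau$ for $i$ rounds and then switch to a nearly best reply. Since $\Phi$ does not
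depend on finite prefixes,
\begin{equation}\label{eq-dp}
g(\mu)\le\Exp^{\mu,\tau}\big[g(\mu^{h_i})\big],\qquad\text{with equality for }i=0.
\end{equation}
Define
\[
v(s)=\max\{g(\mu):\mu\in\cB,\ \mu(s)=1\},\qquad v(\mu)=\sum_s\mu(s)v(s).
\]
By~(\ref{eq-dp}), $g\le v$ on $\cB$. As $g$ is concave and $v$ is linear, the set
$\cK=\{\mu\in\cB:g(\mu)=v(\mu)\}$ is compact and convex.

Let $X_s$ be the nonempty set of mixed moves at the trace $s$ of behaviours
$\mu\in\cK$ with $\mu(s)>0$. For such $\mu$ and $x$, the case $i=0$
of~(\ref{eq-dp}) gives $g(\mu^s)=v(s)$. The case $i=1$ then gives, for every $b$,
\begin{equation}\label{eq-sub}
v(s)\le\sum_{t\in\dest(s,x,b)}\delta(s,x,b)(t)\,g(\mu^{sbt})\le P_s^{x,b}v .
\end{equation}
We call $b$ \emph{tight} for $x$ if $P_s^{x,b}v=v(s)$. In that case
$\mu^{sbt}\in\cK$ for all $t\in\dest(s,x,b)$.

A \emph{trap} is a nonempty set $L\subseteq S$ on which $v>0$, together with a tight
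move $b(s,x)$ for all $s\in L$ and $x\in X_s$, such that:
\begin{itemize}
\item $\dest(s,x,b(s,x))\subseteq L$;
\item in the MDP on $L$ where player~1 chooses $x\in X_s$ and the reply is $b(s,x)$,
every end component is odd.
\end{itemize}

\begin{lemma}\label{lem-alt}
Either some memoryless strategy has guarantee at least $v$ at every state, or there is
a trap.
\end{lemma}
\begin{proof}
The \emph{type} of $x\in X_s$ consists of its support and its set of tight moves.
Choose one representative of each type, and form the following finite turn-based
game. States with $v(s)=0$ are winning sinks for player~1. At any other state he picks
a representative $x$, and then player~2 picks $b$. If $b$ is tight, the next state is
drawn from $\delta(s,x,b)$. Otherwise the play moves to a winning sink. The
intermediate positions of $s$ have priority $p(s)$.

Suppose that every state has value~1 in this game. Theorem~\ref{thm-known}(1) gives
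choices $\pi(s)\in X_s$ that win it almost surely; where $v(s)=0$, take any
$\pi(s)\in X_s$. Consider the Markov chain in $G$ of $\pi$ and a pure memoryless reply.
By~(\ref{eq-sub}), $v(s_i)$ is a submartingale. So $v$ is constant on each recurrent
class, and the replies there are tight. A class with $v>0$ is therefore also a
recurrent class in the turn-based game, and hence it is even. It follows that
$\Prb_s(\Phi)\ge\lim_i\Exp_s[v(s_i)]\ge v(s)$.

Otherwise let $L$ be the set of states of least value in the turn-based game. This
value is below~1, so $v>0$ on $L$. Fix an optimal pure memoryless strategy of player~2.
At $s\in L$ its reply to any representative does not increase the expected value. By
minimality the reply is tight, and all its successors lie in $L$. An even end component
would let player~1 win almost surely against this strategy from a state of $L$, so there
is none. Answering each $x$ like its representative gives a trap.
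\end{proof}

\begin{lemma}[Recurrence principle]\label{lem-notrap}
There is no trap.
\end{lemma}
\begin{proof}
Assume that $L$ is a trap. The set $\cK_L=\{\mu\in\cK:\mu(L)=1\}$ is nonempty and
compact. For $\mu\in\cK_L$ and each $s$ with $\mu(s)>0$, fix a mixed move $x_\mu(s)$ of
$\mu$ at $s$, and put $f_\mu(s)=b(s,x_\mu(s))$. At other states $f_\mu(s)$ is an
arbitrary move. Define
\[
(F\mu)(w)=\sum_s\mu\big(s\,f_\mu(s)\,w\big).
\]
This is the behaviour from the second state on, when player~2 uses $f_\mu$ in the first
round and then forgets that round. It is a convex combination of residuals
$\mu^{sf_\mu(s)t}$. These lie in $\cK_L$, since the replies are tight and stay in $L$.
So $F$ maps $\cK_L$ to itself. It need not be continuous.

\smallskip\noindent{\em Step 1: a minimal set.}
By compactness and Zorn's lemma there is a minimal nonempty closed set
$\cC\subseteq\cK_L$ with $F(\cC)\subseteq\cC$. A \emph{chain} is a sequence
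$\mu_0,\ldots,\mu_r$ in $\cC$ with $r\ge1$, and its \emph{error} is
$\sum_{i<r}\|F\mu_i-\mu_{i+1}\|$. For $\mu\in\cC$, consider the set of those $\nu$ to
which there are chains from $\mu$ with arbitrarily small error. It contains $F\mu$. It is
closed, because the last element of a chain may be moved slightly. It is invariant under
$F$, because $F\nu$ may be appended. So it equals $\cC$. Thus any element of $\cC$ is
joined to any other, and to itself, by chains of arbitrarily small error.

\smallskip\noindent{\em Step 2: the largest priority is odd.}
Let $V$ be the set of states $s$ with $\mu(s)>0$ for some $\mu\in\cC$. Draw an edge
$s\to t$ if $\mu(sf_\mu(s)t)>0$ for some $\mu\in\cC$; both ends then lie in $V$.

Suppose that no edge leaves a set $R\subseteq V$. Then $(F\mu)(R)$ equals $\mu(R)$ plus
the probability of entering $R$ from outside in the first round. So $\mu\mapsto\mu(R)$
does not decrease under $F$. This function is 1-Lipschitz, so by Step~1 it is constant on
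$\cC$. Hence no edge enters $R$.

Taking for $R$ the states reachable from the head of an edge, we see that every edge lies
on a cycle. So every strongly connected component of $V$, with the moves $x_\mu(s)$ for
$\mu\in\cC$, is an end component of the trap. Therefore a state $s^*$ of largest priority
in $V$ has odd priority. Fix $\mu^*\in\cC$ with $c=\mu^*(s^*)>0$.

\smallskip\noindent{\em Step 3: a counter-strategy.}
Let $\ve>0$. Concatenating chains from $\mu^*$ to itself gives a sequence
$\mu_0=\mu^*,\mu_1,\ldots$ in $\cC$ whose errors $\ve_i=\|F\mu_i-\mu_{i+1}\|$ sum to at
most $\ve$, and for which $I=\{i:\mu_i=\mu^*\}$ is infinite. Let $\tau_i$ be the strategy
that plays $f_{\mu_{i+r}}(s_r)$ in round $r$. Under $\Prb^{\mu_i,\tau_i}$ the shifted play
$s_1s_2\ldots$ has law $\Prb^{F\mu_i,\tau_{i+1}}$. By~(\ref{eq-tv}), for every event $E$,
\begin{equation}\label{eq-shift}
\big|\Prb^{\mu_i,\tau_i}(s_1s_2\ldots\in E)-\Prb^{\mu_{i+1},\tau_{i+1}}(E)\big|\le\ve_i .
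\end{equation}
Write $\Prb=\Prb^{\mu^*,\tau_0}$. Telescoping~(\ref{eq-shift}), the law of $s_i$ is within
total variation distance $\ve$ of the initial distribution of $\mu_i$. So for $i\in I$,
\[
\Prb(s_i=s^*)\ge c-\ve,\qquad \Exp[v(s_i)]\le v(\mu^*)+\ve .
\]
Next let $e_{i,r}$ be the probability under $\Prb^{\mu_i,\tau_i}$ that one of
$s_0,\ldots,s_r$ lies outside $V$. Since $\mu_i(V)=1$, we have $e_{i,0}=0$, and
(\ref{eq-shift}) gives $e_{i,r+1}\le e_{i+1,r}+\ve_i$. So the play leaves $V$ with
probability at most $\ve$. Let $E^*$ be the event that it stays in $V$ and visits $s^*$
infinitely often. Then $\Prb(E^*)\ge c-2\ve$, and $E^*$ is disjoint from $\Phi$.

\smallskip\noindent{\em Step 4: the contradiction.}
Put $Z_i=v(s_i)-g((\mu^*)^{h_i})$. It is nonnegative, because residuals lie in $\cB$. For
$i\in I$, inequality~(\ref{eq-dp}) and $g(\mu^*)=v(\mu^*)$ give $\Exp[Z_i]\le\ve$.

On the other hand $g((\mu^*)^{h_i})\le\Prb(\Phi\mid s_0\ldots s_i)$. By L\'evy's 0--1 law
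the right side tends to~0 almost surely on $E^*$. So $\liminf_iZ_i\ge\min_Lv>0$ almost
surely on $E^*$. Fatou's lemma along $I$ yields $\ve\ge(c-2\ve)\min_Lv$, which is false
for small $\ve$.
\end{proof}

\noindent{\bf The power of hidden memory.}
The guarantee of the given strategy is at most $v$. Lemmas~\ref{lem-hull}--\ref{lem-notrap}
therefore prove the following.

\begin{theorem}\label{thm-hidden}
In every concurrent parity game, for every compact strategy $\pi$, and in particular for
every hidden-memory strategy, there is a memoryless strategy $\pi'$ with
$g^{\pi'}(s)\ge g^\pi(s)$ for all states $s$. Consequently
\[
\almost(\IP,\HM)=\almost(\IP,M),\qquad \limit(\IP,\HM)=\limit(\IP,M).
\]
\end{theorem}

\section{Infinite-precision Strategies}

In this section we describe the four sets of Theorem~\ref{thm-known}(2) by rankings, and
then turn the search for a ranking into a turn-based parity game.

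\smallskip\noindent{\bf Rankings.}
Let $k=d+1$. A \emph{ranking} on $W\subseteq S$ is a map
$\rho=(\rho_k,\ldots,\rho_1):W\to[0..n]^k$. Let $s,t\in W$ have different ranks, and let
$j$ be the largest index with $\rho_j(s)\ne\rho_j(t)$. Then $t$ is a \emph{descent of
level $j$} from $s$ if $\rho_j(t)<\rho_j(s)$, and an \emph{ascent of level $j$} otherwise.
A state outside $W$ is an ascent of level $k+1$. For $s\in W$ and $Z\subseteq S$, with
$\max\emptyset=0$, put
\begin{align*}
\gain_s(Z)&=\max\{j: p(s)=2j,\text{ or $Z$ contains a descent of level $j$ from $s$}\},\\
\loss_s(Z)&=\max\{j: p(s)=2j-1,\text{ or $Z$ contains an ascent of level $j$ from $s$}\}.
\end{align*}
For $Z=\dest(s,a,b)$ we write $\gain_s(a,b)$ and $\loss_s(a,b)$. Gains are at most $k$,
losses are at most $k+1$, and the two are never both~0. A move $a$ is \emph{safe} if
$\dest(s,a,b)\subseteq W$ for all $b$, that is, if all its losses are at most $k$.

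We consider two conditions on a ranking, each required at every $s\in W$.
\begin{description}
\item[(M)] There is a nonempty linearly ordered set $U_s\subseteq\Gamma_1(s)$ such that
for all $a\in U_s$ and $b\in\Gamma_2(s)$, some $a'\in U_s$ satisfies
\[
\loss_s(a,b)\le\gain_s(a',b),\qquad\text{or}\qquad
a'\text{ precedes }a\ \text{ and }\ \gain_s(a',b)=k.
\]
\item[(IM)] There is a map $\alpha_s:\Gamma_2(s)\to\Gamma_1(s)$ such that every sequence
$b_1,\ldots,b_r,b_{r+1}=b_1$ in $\Gamma_2(s)$, with $r\ge1$, satisfies
\[
\min_{i\le r}\ \loss_s(\alpha_s(b_i),b_{i+1})\ \le\ \min_{i\le r}\ \gain_s(\alpha_s(b_i),b_i).
\]
\end{description}
A condition holds \emph{safely} if the moves in $U_s$, respectively in the range of
$\alpha_s$, are all safe.

\subsection{Memoryless strategies}

We begin with a ranking form of the usual decomposition of an MDP into end components.

\begin{lemma}\label{lem-mdp}
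Let $0\le j\le d$. Consider an MDP on a set $Y\subseteq S$ with priorities at most $2j$,
in which states may have no move. If all its end components are even, then there is a
ranking on $Y$, with $\rho_i=0$ for $i>j$, such that $\loss_s(Z)\le\gain_s(Z)$ whenever
$Z$ is the successor set of a move at $s$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ the set $Y$ is empty. For $j\ge1$, delete the moves at
states of priority $2j$. Partition $Y$ into \emph{blocks}: the maximal end components of
what remains, and singletons for the other states. A remaining move is \emph{inner} if it
belongs to a maximal end component, and \emph{outer} otherwise.

We number the blocks one at a time, so that every outer move has a successor in an
earlier block. If we could not continue, every unnumbered block would have an outer move
whose successors all lie in unnumbered blocks. Choose one such move per block. A bottom
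strongly connected component of the resulting graph on blocks, with the inner moves
added, would be an end component containing an outer move. This is impossible.

Let $\rho_j$ be the block number. A maximal end component is even and has no state of
priority $2j$, so its priorities are at most $2j-2$. On it we obtain
$\rho_{j-1},\ldots,\rho_1$ from the induction hypothesis for its inner moves. On the other
blocks these coordinates are~0. Inner moves satisfy the claim by induction. Deleted and
outer moves have gain $j$, and no loss exceeds $j$.
\end{proof}

\begin{lemma}\label{lem-M}
$\limit(\IP,M)$ is the largest set with a ranking that satisfies {\rm(M)}, and
$\almost(\IP,M)$ is the largest set with a ranking that satisfies {\rm(M)} safely.
\end{lemma}
\begin{proof}
\emph{From rankings to strategies.}
Let $\rho$ on $W$ satisfy (M). Take any memoryless strategy with supports $U_s$ on $W$,
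and a pure memoryless reply. We first show that every recurrent class $C\subseteq W$ is
even. Let $Z_s$ be the successor set of $s\in C$. All its losses are at most $k$, so (M)
gives $\loss_s(Z_s)\le\gain_s(Z_s)$.

Suppose that the largest priority in $C$ is $2j-1$. Let $i$ be the largest index at which
$\rho$ is not constant on $C$, or $i=0$ if there is none. If $i<j$, a state of priority
$2j-1$ has loss at least $j$ and gain at most $i$. If $i\ge j$, some state with least
$\rho_i$ in $C$ has a successor with larger $\rho_i$. Its loss is at least $i$ and its gain
is below $i$. Both cases are contradictory.

In the safe case the play stays in $W$, so the uniform distributions on the sets $U_s$ win
almost surely. In the general case let $0<\ve\le\delta_{\min}/((n+1)m)$ and
$\theta_r=\ve^{(2m)^r}$. At a state $s$ with $\rho_k(s)=r$, play the $i$-th move of $U_s$
with probability proportional to $\eta^i$, where $\eta=\theta_r^2$. Let
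$\varphi(s)=\theta_0+\cdots+\theta_{\rho_k(s)}$ on $W$, and $\varphi=1$ outside $W$. We
claim that no reply $b$ at $s$ increases $\varphi$ in expectation.

If no move of $U_s$ has gain $k$ against $b$, then by (M) all losses are below $k$. So all
successors lie in $W$ and have the same $\rho_k$. Otherwise let $a^*$ be the first move
with gain $k$, and let $y\ge\eta^{m-1}/m$ be its probability. Since $p(s)<2k$, this gain
comes from a descent. So the expected decrease of $\varphi$ is at least
$y\delta_{\min}\theta_r$. By (M), only moves after $a^*$ can leave $W$ against $b$, and
their total probability is at most $m\eta y$. An increase within $W$ is at most
$n\theta_{r+1}=n\eta^m\le nm\eta y$. The expected increase is thus at most
$(n+1)m\,y\,\theta_r^2\le y\delta_{\min}\theta_r$, which proves the claim.

Hence a play from $s\in W$ leaves $W$ with probability at most $\varphi(s)\le(n+1)\ve$. The
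strategy therefore guarantees $1-(n+1)\ve$ on $W$.

\smallskip\noindent\emph{From strategies to rankings.}
Let $W=\limit(\IP,M)$. There is $c\in(0,1]$ such that no memoryless strategy guarantees more
than $1-c$ at a state outside $W$. Choose $\ve>0$ with $\delta_{\min}(c-\ve)>m\ve$. A strategy
that stores the initial state can guarantee $1-\ve$ on all of $W$. By
Theorem~\ref{thm-hidden}, so can a memoryless strategy $\pi$. The function $\ell=1-g^\pi$ is
at most $\ve$ on $W$, at least $c$ outside $W$, and satisfies
\begin{equation}\label{eq-super}
P_s^{\pi(s),b}\ell\le\ell(s)\qquad\text{for all }s\text{ and }b.
\end{equation}
Let $\rho_k(s)$ be the number of values of $\ell$ that are smaller than $\ell(s)$. Let $U_s$
be the support of $\pi(s)$, ordered by nonincreasing probability. Call $b$ \emph{flat} at $s$
if $\ell$ equals $\ell(s)$ on $\dest(s,\pi(s),b)$. Each class of states of $W$ with equal
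$\ell$, with its flat moves, is an MDP for player~2. Its end components are even, since
$\ell<1$ there. Lemma~\ref{lem-mdp} provides $\rho_d,\ldots,\rho_1$ on each class, and gives
the first alternative of (M) for all flat $b$.

If $b$ is not flat, then by~(\ref{eq-super}) some successor has smaller $\ell$, and it is a
descent of level $k$. Let $a^*$ be the first move with gain $k$ against $b$, and let $y$ be its
probability. Moves after $a^*$ satisfy the second alternative of (M). The expected decrease of
$\ell$ is at most $my\ve$. If $a^*$ or an earlier move could leave $W$ against $b$, the expected
increase would be at least $y\delta_{\min}(c-\ve)$, contradicting~(\ref{eq-super}). So these
moves have loss at most $k=\gain_s(a^*,b)$.

For $W=\almost(\IP,M)$, Theorem~\ref{thm-hidden} gives $\pi$ with $\ell=0$ exactly on $W$. Then
every $b$ is flat on $W$, and the same ranking satisfies (M) safely.
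\end{proof}

\subsection{Infinite-memory strategies}

We use the stopping games along a sequence of well separated parameters. By
Theorem~\ref{thm-known}(3) we can choose, for each $N\ge2$, positive numbers
$\lambda_{2k},\ldots,\lambda_1$, in this order, so that
\[
\lambda_{2k}\le1/N,\qquad \lambda_i\le\lambda_{i+1}^N\quad(i<2k),\qquad
\ell_\lambda\to1-\val\ \text{ as }N\to\infty .
\]
The two largest parameters do not occur in the game and serve only as scales. We suppress $N$
in the notation. For $\ell:S\to[0,1]$ and a fixed state $s$, with $z^+=\max(z,0)$, put
\begin{align*}
\Inc(a,b)&=\textstyle\sum_t\delta(s,a,b)(t)\,(\ell(t)-\ell(s))^++\lambda_{p(s)}(o(s)-\ell(s))^+,\\
\Dec(a,b)&=\textstyle\sum_t\delta(s,a,b)(t)\,(\ell(s)-\ell(t))^++\lambda_{p(s)}(\ell(s)-o(s))^+ .
\end{align*}
Both lie in $[0,2]$. By~(\ref{eq-stop}), $\Psi_\lambda(\ell)(s)\le\ell(s)$ holds exactly if
some mixed move $x$ satisfies
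\begin{equation}\label{eq-balance}
\sum_a x(a)\Inc(a,b)\le\sum_a x(a)\Dec(a,b)\qquad\text{for all }b.
\end{equation}

\begin{lemma}\label{lem-IM}
$\limit(\IP,\IM)$ is the largest set with a ranking that satisfies {\rm(IM)}.
\end{lemma}
\begin{proof}
\emph{From rankings to values.}
Let $\rho$ on $W$ satisfy (IM), and let $N$ be large. Put $q=m+1$ and
$\theta_{j,r}=\lambda_{2j}^{\,q^{r+1}}$. Define $\ell=1$ outside $W$, and
\[
\ell(s)=\lambda_{2k}+\sum_{j=1}^k\ \sum_{r=1}^{\rho_j(s)}\theta_{j,r}\qquad(s\in W).
\]
We show that $\Psi_\lambda(\ell)\le\ell$. Then $\ell_\lambda\le\ell$ by monotonicity, and
since $\ell\to0$ on $W$ we get $\val=1$ on $W$. The inequality is trivial outside $W$.

Fix $s\in W$, and write $\alpha=\alpha_s$ and $\gamma_j=\theta_{j,\rho_j(s)}$. For large $N$ we
have $\gamma_j\le\lambda_{2j}\lambda_{2k}$, and $\theta_{i,r}\le\lambda_{2j-1}\le\gamma_j^q$ for
$i<j$. Also $\theta_{j,r}\le\gamma_j^q$ for $r>\rho_j(s)$. So $\gamma_1\le\cdots\le\gamma_k$. A
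descent of level $j$ lowers $\ell$ by at least $\gamma_j/2$, and an ascent of level $j\le k$
raises it by at most $nk\gamma_j^q$. Including the terms for $p(s)$, we get for $1\le j\le k$
\[
\gain_s(a,b)\ge j\ \Rightarrow\ \Dec(a,b)\ge\tfrac12\delta_{\min}\gamma_j,\qquad
\loss_s(a,b)\le j\ \Rightarrow\ \Inc(a,b)\le(nk+1)\gamma_j^q .
\]
Gain and loss are not both~0, so (IM) with $r=1$ gives $\gain_s(\alpha(b),b)\ge1$ for every $b$.
We may thus weight the complete directed graph on $\Gamma_2(s)$, with loops, by
\[
w(b,b')=m\,\Inc(\alpha(b),b')\,/\,\Dec(\alpha(b'),b').
\]
The weight of a walk is the product of its edge weights. Consider a simple cycle, and let $j$ be
the least $\gain_s(\alpha(b),b)$ on it. It has at most $m$ edges, and by (IM) one of them has loss
at most $j$. So its weight is $O(\gamma_j^{q-m})=O(\gamma_j)$, which is below~1 for large $N$.

Hence the largest weight $y(b')$ of a walk ending in $b'$ is finite. It is at least~1, by the empty
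walk, and $y(b)w(b,b')\le y(b')$. Summing over $b$ gives
\[
\sum_b y(b)\Inc(\alpha(b),b')\le y(b')\Dec(\alpha(b'),b')\qquad\text{for all }b'.
\]
So~(\ref{eq-balance}) holds for the mixed move that draws $b$ proportionally to $y$ and plays
$\alpha(b)$.

\smallskip\noindent\emph{From values to rankings.}
Let $W=\limit(\IP,\IM)$ and $\ell=\ell_\lambda$. At each $s\in W$ take $x$
satisfying~(\ref{eq-balance}), and let $\alpha_s(b)$ maximize $x(a)\Dec(a,b)$ over $a\in\supp(x)$.
Pass to a subsequence of $N$ on which the following are constant: the maps $\alpha_s$, the order of
the numbers $\ell(s)$, and the order among their differences and all summands of $\Inc$ and $\Dec$.

We assign a level to each bounded nonnegative sequence $z$ indexed by $N$. If $\liminf z>0$, put
$\lev(z)=k+1$. Otherwise let $\lev(z)$ be the largest $j\in[1..k]$ such that
$z\ge\lambda_{2j-1}^{\,C}$ for some constant $C$ and all large $N$, or $0$ if there is no such $j$.
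The level is monotone in $z$ and is unchanged by positive constant factors. Moreover
\[
\lev(zz')=\min(\lev(z),\lev(z')),\qquad \lev(\lambda_{2j-1})=\lev(\lambda_{2j})=j,
\]
and $\lev(z+z')=\lev(z)$ if $z\ge z'$.

List $W$ by nondecreasing $\ell$. The gaps between consecutive values tend to~0, so their levels are
at most $k$. Let $\rho_j(s)$ be the number of gaps of level $j$ that come before $s$ in the list. The
difference of $\ell$ at two states of $W$ has the level of the largest gap between them. Outside $W$,
$\ell$ has a positive limit. So for $j\ge1$, a state $t$ is a descent of level $j$ from $s$ exactly if
$(\ell(s)-\ell(t))^+$ has level $j$, and an ascent of level $j$ exactly if $(\ell(t)-\ell(s))^+$ has
level $j$. Since $\ell(s)\to0$, it follows that
\[
\loss_s(a,b)\le\lev(\Inc(a,b)),\qquad \lev(\Dec(a,b))\le\gain_s(a,b).
\]
By~(\ref{eq-balance}) and the choice of $\alpha=\alpha_s$, for all $b$ and $b'$,
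\[
x(\alpha(b))\,\Inc(\alpha(b),b')\le m\,x(\alpha(b'))\,\Dec(\alpha(b'),b').
\]
Multiply along $b_1,\ldots,b_{r+1}=b_1$ and cancel the positive factors $x(\alpha(b_i))$. This gives
$\prod_i\Inc(\alpha(b_i),b_{i+1})\le m^r\prod_i\Dec(\alpha(b_i),b_i)$. Taking levels yields (IM).
\end{proof}

\begin{lemma}\label{lem-IMsafe}
$\almost(\IP,\IM)$ is the largest set with a ranking that satisfies {\rm(IM)} safely.
\end{lemma}
\begin{proof}
If every state of $W$ has a safe move, let $G_W$ be the game on $W$ in which player~1 has only his safe
moves. By Lemma~\ref{lem-IM}, $W$ has a ranking satisfying (IM) safely exactly if $G_W$ is defined and
all its states have value~1.

An almost-sure winning strategy remains almost-sure winning after every history that player~2 can reach
with positive probability. So for $W=\almost(\IP,\IM)$ it uses only safe moves at such histories, and
all states of $G_W$ have value~1.

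Conversely, let all states of $G_W$ have value~1. We use the restart argument of~\cite{GH10,BBL23}. Let
$\pi_s$ guarantee $3/4$ from $s$ in $G_W$. Play $\pi_s$ until its continuation guarantees less than
$1/2$ from the current state $t$, and then restart with $\pi_t$. Each phase ends with probability at
most $1/2$, for otherwise player~2 could defeat $\pi_s$ with probability above $1/4$. So almost surely
there is a last phase. Throughout it the conditional probability of $\Phi$ under the strategy of that
phase is at least $1/2$. By L\'evy's 0--1 law, $\Phi$ holds almost surely.
\end{proof}

\subsection{Reduction to turn-based parity games}

We construct turn-based deterministic games $H_M$ and $H_{\IM}$ with priorities on edges. Edges have
priority~0 unless stated otherwise. Let $Q=2k+4$. Each state $s$ is replaced by a gadget.
\begin{enumerate}
\item At the \emph{entry} $\pos{s}$, player~1 picks a move $a$ and goes to the \emph{row} $\pos{s,a}$.
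\item At $\pos{s,a}$, player~2 picks $b$. Player~1 picks $j\in[0..k+1]$ and asserts
``$\loss_s(a,b)\le j$''. Player~2 either challenges, or moves to a \emph{column} position for $b$.
\item At the column, player~1 picks $a'\in\Gamma_1(s)$ and $j'\in[0..k]$ and asserts
``$\gain_s(a',b)\ge j'$''. Player~2 either challenges, or moves to the row $\pos{s,a'}$.
\end{enumerate}
Challenges are resolved as follows.
\begin{itemize}
\item \emph{Loss.} Player~1 wins if $j=k+1$. He loses if $p(s)$ is odd and larger than $2j$. Otherwise
player~2 picks $t\in\dest(s,a,b)$, and the play takes an \emph{exit} of priority $Q+2j$ to $\pos{t}$.
\item \emph{Gain.} Player~1 wins if $j'=0$, or if $p(s)$ is even and at least $2j'$. Otherwise he picks
$t\in\dest(s,a',b)$, and the play takes an exit of priority $Q+2j'-1$ to $\pos{t}$.
\end{itemize}
The two games differ in their columns.
\begin{itemize}
\item In $H_M$ the column is $\pos{s,b,j}$, and player~1 must pick $j'=\min(j,k)$. The edge to the next
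row has priority~1 if $j=k+1$, and priority~2 otherwise.
\item In $H_{\IM}$ the column is $\pos{s,b}$. The edge into it has priority $Q-2j$, and the edge to the
next row has priority $Q-2j'-1$. So player~1 wins an infinite play within one gadget exactly if
$\liminf j\le\liminf j'$.
\end{itemize}
In the \emph{safe variant} of either game, the choice $j=k+1$ is forbidden.

\begin{lemma}\label{lem-gadget}
Player~1 wins $H_M$ from $\pos{s}$ if and only if $s$ belongs to a set with a ranking that satisfies
{\rm(M)}. The same holds for $H_{\IM}$ and {\rm(IM)}, and for the safe variants.
\end{lemma}
\begin{proof}
Given a ranking, player~1 makes only true assertions. In $H_M$ he keeps to the rows in $U_s$ and uses the
move $a'$ given by (M). He picks $j=\loss_s(a,b)$ if the first alternative holds, as it always does in
the safe case, and $j=k+1$ otherwise. Each edge of priority~1 leads to an earlier row, so he wins the
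infinite plays that remain in one gadget. In $H_{\IM}$ he starts in the range of $\alpha_s$, picks
$\alpha_s(b)$ at $\pos{s,b}$, and asserts exact values. He wins the infinite plays that remain in one
gadget by (IM), applied to a closed walk through exactly the recurring pairs of consecutive columns.

A challenge to a true assertion never makes him lose at once. If he has to pick a successor, he picks a
descent of level at least $j'$. So all exits lead to $W$. In the lexicographic order, an exit of priority
$Q+2j$ does not increase $(\rho_k,\ldots,\rho_{j+1})$, and an exit of priority $Q+2j-1$ decreases
$(\rho_k,\ldots,\rho_j)$. Exits have priority at least $Q$, and all other edges at most $Q$. If a play with
infinitely many exits were losing, its largest recurring priority would be $Q+2j-1$ for some $j\ge1$. Then
$(\rho_k,\ldots,\rho_j)$ would eventually never increase, yet decrease infinitely often. This is impossible.

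Conversely, fix a pure memoryless strategy $\sigma$ of player~1 that wins from his whole winning region.
Let $W$ be the set of states whose entries lie in that region. For $s\in W$, let $\rho_j(s)$ be the largest
number of edges of priority $Q+2j-1$ on a path from $\pos{s}$ that follows $\sigma$ and has no larger
priority. This number is at most $n$, since two such edges to the same entry would close an odd cycle.

Consider an exit to $\pos{t}$ that is reachable under $\sigma$ within the gadget of $s\in W$. Then $t\in W$.
By prefixing paths, if the exit has priority $Q+2j$ or $Q+2j-1$, then $\rho_i(t)\le\rho_i(s)$ for all $i>j$.
In the second case also $\rho_j(t)<\rho_j(s)$. Player~2 may challenge any assertion, so every assertion
reachable under $\sigma$ in this gadget is true for $\rho$.

In $H_M$, let $U_s$ be the set of rows reachable under $\sigma$ within the gadget. The steps from row to row
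with $j=k+1$ form no cycle, since such a cycle would have largest priority~1. Order $U_s$ so that each of
these steps leads to an earlier row. The true assertions then give (M).

In $H_{\IM}$, let $\alpha_s(b)$ be the move that $\sigma$ picks at $\pos{s,b}$. Player~2 can repeat any
sequence $b_1,\ldots,b_r$ forever. So along it the least asserted loss is at most the least asserted gain.
As the assertions are true, (IM) follows.

In the safe variants all asserted losses are at most $k$, so all reachable rows are safe.
\end{proof}

\noindent{\bf Complexity of the winning sets.}
We now combine the characterizations with the reduction.

\begin{theorem}\label{thm-qual}
Let $W$ be $\almost(C_1,C_2)$ or $\limit(C_1,C_2)$, where $C_1\in\{P,U,\FP,\IP\}$ and
$C_2\in\{M,\FM,\IM\}$, or $(C_1,C_2)=(\IP,\HM)$.
\begin{enumerate}
\item One can construct in logarithmic space a turn-based deterministic parity game, with $O(d|G|)$ edges and
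$O(d)$ priorities, that player~1 wins from a position $\pos{s}$ exactly if $s\in W$.
\item Membership in $W$ is log-space equivalent to solving turn-based deterministic parity games. In
particular it is in {\rm UP $\cap$ coUP} and is decidable in quasi-polynomial time.
\item The set $W$ can be computed in deterministic polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm-known}(2) and~\ref{thm-hidden} it suffices to treat the four sets of
Lemmas~\ref{lem-M}--\ref{lem-IMsafe}. For these, Lemma~\ref{lem-gadget} proves correctness. An edge of the
constructed game is specified by its kind, at most one level, and at most one tuple $(s,a,b,t)$ with
$t\in\dest(s,a,b)$. This gives the bounds on size and space. Priorities are moved to vertices by subdividing
edges, and immediate wins and losses become sinks.

For part~2, note that in a turn-based deterministic game every set $W$ is the winning region. The two bounds
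then follow from~\cite{Jur98} and~\cite{CJKLS17}. Part~3 follows from Theorem~\ref{thm-alg}(1).
\end{proof}

A winning strategy in $H_M$ also yields the ordered sets $U_s$ and the numbers $\rho_k(s)$. By the proof of
Lemma~\ref{lem-M}, these describe memoryless witness strategies for all $\ve>0$ at once.

\section{Finite-precision Strategies}

We turn to the quantitative problem under a precision bound $B$. Transition probabilities are now rationals
given in binary. The turn-based game of~\cite{Cha11} lists all $B$-finite-precision distributions, so it can
have exponential size. Solving a stopping game directly does not suffice either, since its optimal strategies
may use probabilities as small as the stopping probabilities. We replace the matrix game in~(\ref{eq-stop}) by
an operator that enforces bounded patience.

For $\ell\in[0,1]^S$, a state $s$ and $a\in U\subseteq\Gamma_1(s)$, put
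\begin{align*}
c(U,a)&=\min\big\{\max_bP_s^{x,b}\ell\ :\ \supp(x)\subseteq U,\ x(a)\ge1/B\big\},\\
\pre_B(\ell)(s)&=\min_{U\ne\emptyset}\ \max_{a\in U}\ c(U,a).
\end{align*}
The operator $\pre_B$ maps $[0,1]^S$ to itself. It is monotone, and nonexpansive in the maximum norm, since it
is built from averages by minima and maxima.

\begin{lemma}\label{lem-pre}
Every mixed move $x$ of patience at most $B$ satisfies $\pre_B(\ell)(s)\le\max_bP_s^{x,b}\ell$. For rational
$\ell$, one can compute in polynomial time both $\pre_B(\ell)(s)$ and a rational mixed move $x$ of patience at
most $mB$ with $\max_bP_s^{x,b}\ell\le\pre_B(\ell)(s)$.
\end{lemma}
\begin{proof}
For the first claim take $U=\supp(x)$. For the second, each $c(U,a)$ is the value of a linear program. We use
the greedy deletion familiar from graph degeneracy. Start with $U=\Gamma_1(s)$, and repeatedly delete a move $a$
that maximizes $c(U,a)$. Let $U^*$ be an optimal set, and consider the first deletion of a move $a\in U^*$. At
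that moment $U\supseteq U^*$, so
\[
\max_{a'\in U}c(U,a')=c(U,a)\le c(U^*,a)\le\pre_B(\ell)(s).
\]
Hence the best set $U$ that we meet is optimal. Let $x$ be the average, over $a\in U$, of optimal solutions for
$c(U,a)$. It has support $U$ and patience at most $mB$, and it satisfies the inequality by convexity.
\end{proof}

We also need a standard estimate for Markov chains.

\begin{lemma}\label{lem-chain}
Consider a Markov chain on $S$ whose positive transition probabilities are at least $\kappa$. Let
$\lambda_i=\zeta^{2d+1-i}$ with $0<\zeta<1$. The probability of stopping at a state of odd priority differs by at
most $3n\kappa^{-n}\zeta$ from the probability that the chain without stopping violates $\Phi$.
\end{lemma}
\begin{proof}
The number $R=n\kappa^{-n}$ bounds the expected time to reach a recurrent class, and the expected time to reach a
given state within a class. So the play stops before reaching a class with probability at most $R\zeta$.

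In a class with largest priority $i$, cut the play at the visits to priority $i$. The expected number of pieces
begun before stopping is at most $1+1/\lambda_i\le2/\lambda_i$. Each piece has at most $R$ visits to lower
priorities in expectation, and each such visit stops the play with probability at most $\zeta\lambda_i$. So the
play stops at a priority below $i$ with probability at most $2R\zeta$.
\end{proof}

\begin{theorem}\label{thm-quant}
Given a concurrent parity game, an integer $B\ge1$ and a rational $\ve\in(0,1)$, all in binary, one can compute in
deterministic polynomial time a rational memoryless strategy $\pi$ of patience at most $mB$ such that
\[
g^\pi(s)\ge g^{\pi'}(s)-\ve\qquad\text{for all }s\in S.
\]
Here $\pi'$ ranges over all $B$-finite-precision strategies, with any amount of memory, and over all strategies in
$\FM$ of patience at most $B$.
\end{theorem}
\begin{proof}
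Such a strategy $\pi'$ uses finitely many mixed moves. As in~\cite{Cha11}, consider the turn-based game in which
player~1 announces one of them and player~2 replies. By Theorem~\ref{thm-known}(1) we may assume that $\pi'$ is
memoryless and has patience at most $B$.

Put $\kappa=\delta_{\min}/(mB)$, $\zeta=\ve\kappa^n/(9n)$ and $\lambda_i=\zeta^{2d+1-i}$. These numbers have
polynomially many bits. Let $\Psi$ be the operator~(\ref{eq-stop}) with $\pre_B(\ell)(s)$ in place of the min-max.
For a memoryless strategy $\sigma$, let $\Psi_\sigma$ be the operator with $\max_bP_s^{\sigma(s),b}\ell$ in that
place. These are monotone contractions with factor $1/(1+\lambda_1)$. Call their fixpoints $\ell^*$ and
$\ell^\sigma$.

Player~2 has pure memoryless best replies to $\sigma$, both with and without stopping. So if $\sigma$ has patience
at most $mB$, Lemma~\ref{lem-chain} gives $|\ell^\sigma-(1-g^\sigma)|\le\ve/3$. By Lemma~\ref{lem-pre} we have
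$\Psi\le\Psi_{\pi'}$, and hence $\ell^*\le\ell^{\pi'}$.

Using Theorem~\ref{thm-alg}(2) and Lemma~\ref{lem-pre}, compute $z\in[0,1]^S$ within distance $e=\ve\lambda_1/12$ of
$\ell^*$. Let $\pi(s)$ be the mixed move of Lemma~\ref{lem-pre} for $z$. Then
\[
\Psi_\pi(\ell^*)\le\Psi_\pi(z)+e\le\Psi(z)+e\le\ell^*+2e .
\]
Iterating $\Psi_\pi$ gives $\ell^\pi\le\ell^*+2e(1+\lambda_1)/\lambda_1\le\ell^*+\ve/3$. Therefore
\[
1-g^\pi\le\ell^\pi+\ve/3\le\ell^{\pi'}+2\ve/3\le1-g^{\pi'}+\ve. \qedhere
\]
\end{proof}

\section{Conclusion}

In concurrent parity games, finite memory does not improve the probability that a controller can guarantee, even
when the memory is random and hidden. Qualitative analysis is exactly as hard as solving turn-based parity games.
Quantitative synthesis takes time polynomial in the size of the game and the number of bits of precision. We leave
open whether the supremum over all memoryless strategies, with no precision bound, can be approximated in
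polynomial time. That question contains the approximation of values of concurrent reachability games.

\begin{thebibliography}{CJKLS17}
\small

\bibitem[AC26]{AC26} A.~Asadi and K.~Chatterjee.
The computational complexity of concurrent stochastic games: exact value and approximation.
arXiv:2611.30447, 2026.

\bibitem[ACSS24]{ACSS24} A.~Asadi, K.~Chatterjee, R.~Saona, and J.~Svoboda.
Concurrent stochastic games with stateful-discounted and parity objectives: complexity and algorithms.
In {\em FSTTCS}, 2024.

\bibitem[AGG12]{AGG12} M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
{\em Int. J. Algebra Comput.}, 22(1), 2012.

\bibitem[BBL23]{BBL23} B.~Bordais, P.~Bouyer, and S.~Le~Roux.
Subgame optimal strategies in finite concurrent games with prefix-independent objectives.
In {\em FoSSaCS}, 2023. arXiv:2301.10697.

\bibitem[CdAH11]{CdAH11} K.~Chatterjee, L.~de~Alfaro, and T.~A. Henzinger.
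Qualitative concurrent parity games. {\em ACM Trans. Comput. Log.}, 12(4), 2011.

\bibitem[CDH10]{CDH10} J.~Cristau, C.~David, and F.~Horn.
How do we remember the past in randomised strategies? In {\em GandALF}, 2010.

\bibitem[Cha11]{Cha11} K.~Chatterjee.
Bounded rationality in concurrent parity games. arXiv:1107.2146, 2011.

\bibitem[CI15]{CI15} K.~Chatterjee and R.~Ibsen-Jensen.
The value 1 problem under finite-memory strategies for concurrent mean-payoff games.
In {\em SODA}, 2015.

\bibitem[CJH03]{CJH03} K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger.
Simple stochastic parity games. In {\em CSL}, 2003.

\bibitem[CJH04]{CJH04} K.~Chatterjee, M.~Jurdzi\'nski, and T.~A. Henzinger.
Quantitative stochastic parity games. In {\em SODA}, 2004.

\bibitem[CJKLS17]{CJKLS17} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan.
Deciding parity games in quasipolynomial time. In {\em STOC}, 2017.

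\bibitem[Com26]{Com26} C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem[dAH00]{dAH00} L.~de~Alfaro and T.~A. Henzinger.
Concurrent omega-regular games. In {\em LICS}, 2000.

\bibitem[dAHK07]{dAHK07} L.~de~Alfaro, T.~A. Henzinger, and O.~Kupferman.
Concurrent reachability games. {\em Theor. Comput. Sci.}, 386(3), 2007.

\bibitem[dAHM03]{dAHM03} L.~de~Alfaro, T.~A. Henzinger, and R.~Majumdar.
Discounting the future in systems theory. In {\em ICALP}, 2003.

\bibitem[dAM04]{dAM04} L.~de~Alfaro and R.~Majumdar.
Quantitative solution of omega-regular games. {\em J. Comput. Syst. Sci.}, 68(2), 2004.

\bibitem[Eas78]{Eas78} R.~Easton.
Chain transitivity and the domain of influence of an invariant set.
In {\em Lecture Notes in Mathematics} 668. Springer, 1978.

\bibitem[EJ91]{EJ91} E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy. In {\em FOCS}, 1991.

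\bibitem[Fea26]{Fea26} J.~Fearnley.
Preprint on fixed points of $\ell_\infty$ contractions, 2026, Theorem~3.9 and Section~4.
Cited from~\cite{Com26}, where it is reference~5.

\bibitem[GH10]{GH10} H.~Gimbert and F.~Horn.
Solving simple stochastic tail games. In {\em SODA}, 2010.

\bibitem[HKM09]{HKM09} K.~A. Hansen, M.~Kouck\'y, and P.~B. Miltersen.
Winning concurrent reachability games requires doubly-exponential patience. In {\em LICS}, 2009.

\bibitem[HM26]{HM26} Hajiaghayi and Mittal.
Preprint, 2026, Section~13.2. Cited from~\cite{Com26}, where it is reference~8.

\bibitem[Jur98]{Jur98} M.~Jurdzi\'nski.
Deciding the winner in parity games is in UP $\cap$ co-UP. {\em Inf. Process. Lett.}, 68(3), 1998.

\bibitem[Jur00]{Jur00} M.~Jurdzi\'nski.
Small progress measures for solving parity games. In {\em STACS}, 2000.

\bibitem[KMST25]{KMST25} S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
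Strategy complexity of B\"uchi and transience objectives in concurrent stochastic games.
In {\em EC}, 2025. arXiv:2404.15483.

\bibitem[MR22]{MR22} J.~C.~A. Main and M.~Randour.
Different strokes in randomised strategies: revisiting Kuhn's theorem under finite-memory assumptions.
arXiv:2201.10825, 2022.

\bibitem[OAI26]{OAI26} OpenAI.
Preprint introducing the recursive price search, 2026, Section~6 and Theorem~11.
Cited from~\cite{Com26}, where it is reference~12.

\end{thebibliography}

\end{document}
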